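\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\k}{\Bbbk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
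\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Face rings of singular complexes]{Face rings of singular complexes:
a Hochster formula for modules, and intersection homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Stanley-Reisner ring, universal parameters, Schenzel's formula,
intersection homology, face numbers}
\subjclass[2020]{13F55, 13D02, 05E45, 55N33}

\begin{abstract}
We study the Stanley-Reisner ring of an arbitrary simplicial complex as a module
over a system of parameters adapted to its singularities. The universal parameters
of Adams and Reiner are always adapted, and on a manifold every system is.
The first part shows that the module depends only on the degrees of the parameters,
and that it is a sum, over all faces, of virtual modules which are PL invariants of
the links. This extends Schenzel's formula to arbitrary singularities and to the
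whole resolution. The second part identifies the classes in the Artinian reduction
that vanish on every vertex star. They form a direct sum of intersection cohomology
groups, one for each subset of the parameters. This extends the socle theorem of
Novik and Swartz, and bounds face numbers from below by intersection Betti numbers.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be a simplicial complex of dimension $d-1\geq 0$ with underlying
polyhedron $X$, and let $\k$ be an infinite field. A homogeneous system of
parameters $\Theta=(\theta_1,\ldots,\theta_d)$ makes the Stanley-Reisner ring
$\k[\Delta]$ a finitely generated graded module over $A:=\k[z_1,\ldots,z_d]$.
Both parts of this paper ask how much of this module is dictated by the topology of $X$.

For manifolds, and more generally for Buchsbaum complexes, the answer is known.
If $\Theta$ is linear, then Schenzel's formula \cite{Schenzel} gives
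\begin{equation}\label{schenzel}
\dim_\k(\k[\Delta]/\Theta)_q
=h_q(\Delta)+\binom dq\sum_{i=1}^{q-1}(-1)^{q-i-1}\tilde\beta_{i-1}(X),
\end{equation}
where $\tilde\beta_i$ are the reduced Betti numbers over $\k$. Novik and Swartz
\cite{NS-socles} found $\binom dq$ copies of $\tilde H^{q-1}(X)$ in the degree $q$
part of the socle of $\k[\Delta]/\Theta$. Much of the face enumeration of manifolds
rests on these two facts. For singular spaces, Miller, Novik and Swartz \cite{MNS}
studied quotients by generic linear forms, and Novik and Swartz \cite{NS-isolated}
obtained analogues of \eqref{schenzel} for homologically isolated singularities and
for pure two-dimensional complexes. We know of no earlier formula that allows
arbitrary singularities.

Adams and Reiner \cite{AR} proposed working over the \emph{universal parameters}
$\theta_j=\sum_{\sigma\in\Delta,\,|\sigma|=j}\prod_{v\in\sigma}x_v$.
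They proved that these detect depth. They also conjectured that the Betti numbers
over them are given by their colorful Hochster formula for the barycentric
subdivision $\Sd\Delta$; see \cite{BM,AGR} for work on that conjecture.
The groups in that formula depend heavily on the triangulation, and our starting
point was the problem of separating out their topological content.

\subsection{Part 1. The module structure}
The \emph{level} $r(\sigma)$ of a face $\sigma$ is the largest $r$ for which the
link $\lk\sigma$ is PL homeomorphic to a join $B*L$ with $B$ Cohen-Macaulay of
dimension $r-|\sigma|-1$. It lies between $|\sigma|$ and $d$, and it is smaller at
worse singularities. Call $\Theta$ \emph{adapted} if $\theta_j$ vanishes on every
nonempty face of level less than $j$. The universal parameters are adapted on every
complex, and on a Buchsbaum complex every system of parameters is adapted.

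Fix the degrees $a_j:=\deg\theta_j$. Theorem~\ref{rigidity} shows that the graded
$A$-module $\k[\Delta]$ is the same for all adapted systems with these degrees.
Our first main result, Theorem~\ref{module-hochster}, describes it by an identity
\begin{equation}\label{intro-hochster}
[\k[\Delta]]=\sum_{\sigma\in\Delta}\I_{|\sigma|}(\lk\sigma)
\end{equation}
in the Grothendieck group of graded $A$-modules under direct sum. Here the class
$\I_m(L)$ depends only on $m$ and on the \emph{PL homeomorphism type} of $L$.
Since this group remembers isomorphism types, the module and its entire minimal
resolution are determined by the polyhedron $X$ together with the numbers of faces
of each dimension and each singularity type.

\subsection{Part 2. Intersection homology}
Consider the classes in the Artinian reduction that vanish locally:
$$
\cN(\Delta,\Theta):=\ker\Big(\k[\Delta]/\Theta\longrightarrow
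\prod_{\text{vertices }v}\k[\st v]/\Theta\Big).
$$
They lie in the socle. Our second main result, Theorem~\ref{IH-theorem}, states that
for every complex and every adapted system,
\begin{equation}\label{intro-IH}
\cN(\Delta,\Theta)_n^*\ \cong
\bigoplus_{\substack{S\subseteq[d]:\\ \sum_{j\in S}a_j=n}}
I^{\bar p_S}\tilde H_{|S|-1}(X),
\qquad \bar p_S(c):=\#\{j\in[d]\setminus S: j>d-c\}.
\end{equation}
The summands are the intersection homology groups of Goresky and MacPherson
\cite{GM}, for perversities in the wider sense of King \cite{King}.
Thus the coefficient $\binom dq$ in the theory of manifolds counts perversities,
which a manifold cannot tell apart. For an oriented pseudomanifold, every
intersection homology group or its Poincar\'e dual appears in \eqref{intro-IH}.
The hope that face rings should see intersection homology goes back to
Kalai \cite{Kalai}.

\begin{remark}
The invariance in \eqref{intro-hochster} is proved for PL homeomorphisms, not for
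all homeomorphisms. Generic linear parameters on a singular complex are usually not
adapted, and are not covered. We treat simplicial complexes rather than simplicial
posets, and we do not use the conjecture in \cite{AR}.
\end{remark}

Section~\ref{setup} collects background on levels, subdivisions and colorings.
Section~\ref{changing} proves that the choice of adapted parameters does not matter.
Section~\ref{hochster} proves \eqref{intro-hochster}, and Section~\ref{IH} proves
\eqref{intro-IH}. Section~\ref{faces} gives the consequences for face numbers.

\section{Stanley-Reisner review and set-up}\label{setup}

The integer $d$ and the positive degrees $a_1,\ldots,a_d$ are fixed throughout.
Grade $A$ by $\deg z_j=a_j$, and put $a_S:=\sum_{j\in S}a_j$.
All complexes are finite and have dimension less than $d$.
See \cite{Stanley-book} for face rings and \cite{RS} for PL topology.

We identify a face $\sigma$ with the simplex that it spans, and write
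$x_\sigma:=\prod_{v\in\sigma}x_v$. Stars are closed, so
$\st\sigma=\sigma*\lk\sigma$. The image of $f\in\k[K]$ in the face ring of a
subcomplex $H$ is written $f|_H$. Multiplication by $x_\sigma$ identifies
$\k[\st\sigma](-|\sigma|)$ with the ideal $(x_\sigma)$ of $\k[K]$.

\subsection{Levels}
Cohen-Macaulayness is always over $\k$. It depends only on the underlying space
\cite{Munkres}, and it passes to links and joins.

\begin{defn}
For a complex $L$, let $s(L)$ be the largest $s$ such that $L$ is PL homeomorphic to
a join $B*L_1$ with $B$ Cohen-Macaulay of dimension $s-1$. Either factor may be
$\{\varnothing\}$. The \emph{level} of a face $\sigma$ of $K$ is
$r(\sigma)=r_K(\sigma):=|\sigma|+s(\lk_K\sigma)$.
\end{defn}

Thus $r(\sigma)=d$ exactly when $\lk\sigma$ is Cohen-Macaulay of dimension
$d-1-|\sigma|$. Recall that if $K'$ is a (geometric) subdivision of $K$, and
$\eta\in K'$ has carrier $\sigma\in K$, then there is a PL homeomorphism
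\begin{equation}\label{links}
\lk_{K'}\eta\ \cong\ S^{|\sigma|-|\eta|-1}*\lk_K\sigma .
\end{equation}

\begin{lem}\label{levels}
Let $\sigma,\tau$ be faces of $K$.
\begin{enumerate}
\item[(i)] If $\sigma\subseteq\tau$, then $|\sigma|\leq r(\sigma)\leq r(\tau)\leq d$.
\item[(ii)] If $\tau\in\st\sigma$, then $r_{\st\sigma}(\tau)\geq r_K(\sigma\cup\tau)$.
\item[(iii)] In \eqref{links} one has $r_{K'}(\eta)\geq r_K(\sigma)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i) it suffices to show that $s(\lk_L v)\geq s(L)-1$ for each vertex $v$ of a
complex $L$. Let $L\cong B*L_1$ with $\dim B=s-1$. Then $\lk_Lv$ is PL homeomorphic
to the link of a point of $B*L_1$, which has the form
$\partial(\alpha\cup\beta)*\lk_B\alpha*\lk_{L_1}\beta$. The join of the first two
factors is Cohen-Macaulay of dimension $s+|\beta|-2\geq s-2$.
For (ii), the link of $\tau$ in $\st\sigma$ is
$(\sigma\setminus\tau)*\lk_K(\sigma\cup\tau)$. Part (iii) follows from \eqref{links}.
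\end{proof}

\subsection{Adapted parameters}

\begin{defn}
An \emph{adapted system} on $K$ is a sequence $\Theta=(\theta_1,\ldots,\theta_d)$
with $\theta_j\in\k[K]_{a_j}$ such that
\begin{itemize}
\item $\k[K]$ is a finitely generated $A$-module via $z_j\mapsto\theta_j$, and
\item every monomial in $\theta_j$ is supported on a face of level at least $j$.
\end{itemize}
We write $\k[K]_\Theta$ for this module. Call $K$ \emph{admissible} if it has an
adapted system.
\end{defn}

By Lemma~\ref{levels}(i), the second condition says that $\theta_j|_\sigma=0$ for
all nonempty $\sigma$ with $r(\sigma)<j$. By Lemma~\ref{levels}(ii), an adapted
system restricts to an adapted system on every star.

\begin{example}\label{examples}
(a) For any positive integers $b_j$, the elements
$\theta_j=\sum_{|\sigma|=j}x_\sigma^{b_j}$ form an adapted system on every complex,
with $a_j=jb_j$. Indeed $r(\sigma)\geq|\sigma|$, and $\theta_j$ is nonzero at any
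point with exactly $j$ nonzero coordinates. The case $b_j=1$ gives the universal
parameters.

(b) Give the barycenter $\hat\sigma$ in $\Sd K$ the color $|\sigma|$. Its level is
at least $|\sigma|$, by Lemma~\ref{levels}(iii). Hence the elements
$\theta_j=\sum_{|\sigma|=j}x_{\hat\sigma}^{a_j}$ form an adapted system on $\Sd K$,
which we call $\Gamma$. So barycentric subdivisions are admissible for all degrees.

(c) A linear system is given by vectors $p_v\in\k^d$, one for each vertex, that are
independent on each face. It is adapted when each $p_v$ lies in the span of the first
$r(v)$ coordinate vectors. A general such choice works if and only if each face has
at most $i$ vertices of level at most $i$, for all $i$. For example, this holds when
the vertices of level less than $d$ are pairwise non-adjacent.
\end{example}

A \emph{move} changes the coefficient of one monomial in one $\theta_j$.

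\begin{lem}\label{paths}
Any two adapted systems $\Theta,\Theta'$ on $K$ are joined by a sequence of moves
through adapted systems, changing only coefficients in which $\Theta$ and $\Theta'$
differ.
\end{lem}
\begin{proof}
Let $W$ be the affine space of sequences obtained by varying these coefficients.
Finite generation is a Zariski open condition on $W$. For $\Theta''\in W$, consider
the sequence obtained from $\Theta$ by copying a given set of coefficients from
$\Theta''$. That this sequence be adapted is an open condition on $\Theta''$,
satisfied by $\Theta''=\Theta$. The same holds for $\Theta'$. A general $\Theta''$
satisfies all of these finitely many conditions, and is then joined to both
$\Theta$ and $\Theta'$.
\end{proof}

\subsection{Graded modules}
Let $\cG$ be the abelian group generated by the classes $[M]$ of finitely generated
graded $A$-modules, subject to $[M\oplus M']=[M]+[M']$. Put $t[M]:=[M(-1)]$.
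By the Krull-Schmidt theorem, $\cG$ is a free $\Z[t^{\pm1}]$-module with a basis of
indecomposable modules, and $[M]=[M']$ if and only if $M\cong M'$.

Say that $z_j$ is \emph{free on} $M$ if $M\cong\k[z_j]\otimes_\k N$ for a graded
module $N$ over the polynomial ring in the other variables. If $N$ is indecomposable,
then so is $\k[z_j]\otimes N$, by Nakayama's lemma. Hence this property passes to
direct summands, as well as to direct sums.

\subsection{Subdivisions}
Let $K'$ be a subdivision of $K$, and write $H'$ for the induced subdivision of a
subcomplex $H$. For vertices $w$ of $K'$ and $v$ of $K$, choose $b_{wv}\in\k$, zero
unless $v$ lies in the carrier of $w$, so that the rows indexed by any face of $K'$
are independent. The real barycentric coordinates have this property, so a general
matrix over $\k$ with the same zero pattern has it too. Normalize so that $b_{vv}=1$.
Then $x_v\mapsto\sum_wb_{wv}x_w$ defines a ring map
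$$\pi:\k[K]\longrightarrow\k[K']$$
that commutes with restriction to subcomplexes. For each face $\tau$, it makes the
Cohen-Macaulay ring $\k[\tau']$ a finite, hence free, $\k[\tau]$-module, whose graded
rank is the $h$-polynomial $h(\tau',t)$. By Lemma~\ref{levels}(iii), $\pi$ takes
adapted systems to adapted systems. For a stellar subdivision at $\sigma$ with new
vertex $u$, we always take $\pi(x_v)=x_v+x_u$ for $v\in\sigma$.

The next statement is a form of the decomposition theorem of \cite{BBFK,BL}, with
Stanley's local $h$-polynomials \cite{Stanley-local} as multiplicities.
We recall the proof.

\begin{prop}\label{decomposition}
Define $\ell_\sigma(t)$ for $\sigma\in K$ by
$\sum_{\sigma\subseteq\tau}\ell_\sigma(t)=h(\tau',t)$. There are graded vector spaces
$V_\sigma$ with Hilbert series $\ell_\sigma(t)$, and an isomorphism of graded
$\k[K]$-modules
$$\k[K']\cong\bigoplus_{\sigma\in K}V_\sigma\otimes\k[\st\sigma].$$
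In particular, $\pi$ is split injective.
\end{prop}
\begin{proof}
Put $F(H):=\bigoplus_{\sigma\in H}V_\sigma\otimes\k[\st_H\sigma]$. We construct the
$V_\sigma$ and isomorphisms $F(H)\cong\k[H']$, compatible with restriction, one face
at a time. Start with $V_\varnothing=\k$. Both sides take unions of subcomplexes to
fiber products, so it suffices to extend from $\partial\tau$ to $\tau$.
Now $F(\partial\tau)$ is the sum of the
$V_\sigma\otimes\k[\tau]/(x_{\tau\setminus\sigma})$ over $\sigma\subsetneq\tau$.
Its minimal free cover over $\k[\tau]$ is
$\bigoplus_{\sigma\subsetneq\tau}V_\sigma\otimes\k[\tau]$. The surjection
$\k[\tau']\to\k[(\partial\tau)']$ from a free module is therefore the direct sum of
this cover and the zero map on some free module $V_\tau\otimes\k[\tau]$.
This is the required extension, and comparing graded ranks gives the Hilbert series
of $V_\tau$. The summand for $\varnothing$ is generated by $1$, so it is the image
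of $\pi$.
\end{proof}

\subsection{Colorful parameters and their powers}
Suppose that the vertices of $K$ are properly colored by $[d]$. For $S\subseteq[d]$,
let $K_S$ be the subcomplex induced on the vertices with colors in $S$.
Write $C(K)$ for the face ring of $K$, regraded so that variables of color $j$ have
degree $a_j$, with $z_j$ acting as their sum. The colorful Hochster formula of Adams
and Reiner \cite{AR} gives
\begin{equation}\label{colorful}
\Tor_i^A(C(K),\k)\cong\bigoplus_{S\subseteq[d]}\tilde H^{|S|-i-1}(K_S),
\quad\text{with the summand for $S$ in degree }a_S.
\end{equation}
For $i=0$ the isomorphism matches $x_\sigma$ with the cochain dual to $\sigma$,
so it commutes with restriction to subcomplexes.

Now let $z_j$ act on $\k[K]$ as the sum of the $a_j$-th powers of the variables of
color $j$. Sorting monomials by the remainders of their exponents gives a
decomposition of $A$-modules
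\begin{equation}\label{powers}
\k[K]=\bigoplus_{\mu}\mu\cdot C(\st(\supp\mu)).
\end{equation}
Here $\mu$ runs over the nonzero monomials in which each variable of color $j$ has
exponent less than $a_j$. This also commutes with restriction.

\section{Changing the parameters}\label{changing}

\begin{thm}\label{rigidity}
Let $\Theta$ be an adapted system on $K$.
\begin{enumerate}
\item[(a)] Up to isomorphism, the graded $A$-module $\k[K]_\Theta$ does not depend
on $\Theta$.
\item[(b)] For each face $\sigma$ and each $j\leq r(\sigma)$, the variable $z_j$ is
free on $\k[\st\sigma]_\Theta$.
\end{enumerate}
\end{thm}

\begin{remark}
Some hypothesis on $\Theta$ is needed. Let $K$ consist of two disjoint bowties, each
a pair of triangles sharing a vertex, and let $\Theta$ be linear. Then $\k[K]$ fails
to be locally free exactly along the lines in $\Spec A$ spanned by the vectors of the
two singular vertices. These lines coincide for adapted $\Theta$, and are distinct
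for generic $\Theta$.
\end{remark}

The proof compares the two ends of a move by means of a Taylor expansion.

\begin{lem}\label{taylor}
Let $\Theta,\Theta'$ be adapted systems on $K$ that differ only in that
$\theta_j'=\theta_j+c\mu$, where $c\in\k$ and $\mu$ is a monomial with support $\tau$.
Suppose that $z_j$ is free on $\k[\st\tau]_\Theta$. Then there is a graded
$A$-linear map $\Phi:\k[K]_\Theta\to\k[K]_{\Theta'}$ such that
$$
\Phi(f)-f\in(x_\tau)\ \text{ for all }f,
\qquad\text{and}\qquad
\Phi(f)=f\ \text{ if }f|_{\st\tau}=0.
$$
If $z_j$ is also free on $\k[\st\tau]_{\Theta'}$, then in $\cG$ one has
\begin{equation}\label{schanuel}
[\k[K]_\Theta]-[\k[K]_{\Theta'}]
=t^{|\tau|}\big([\k[\st\tau]_\Theta]-[\k[\st\tau]_{\Theta'}]\big).
\end{equation}
\end{lem}
\begin{proof}
Write $\k[\st\tau]_\Theta=\k[z_j]\otimes N$, and define
$D_i(z_j^b\otimes y):=\binom bi z_j^{b-i}\otimes y$. The operator $D_i$ has degree
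$-ia_j$, commutes with the $\theta_l$ for $l\neq j$, and satisfies
$D_i\theta_j=\theta_jD_i+D_{i-1}$ for $i\geq1$. Multiplication by a positive power of
$\mu$ is a well-defined $\k[K]$-linear map $\k[\st\tau]\to(x_\tau)\subseteq\k[K]$. Put
$$\Phi(f):=f+\sum_{i\geq1}(c\mu)^i\,D_i(f|_{\st\tau}).$$
The sum is finite. The map $\Phi$ preserves degrees, has the two displayed
properties, and commutes with the $\theta_l$ for $l\neq j$. Moreover
$$
\Phi(\theta_jf)=\theta_j\Phi(f)+\sum_{i\geq1}(c\mu)^iD_{i-1}(f|_{\st\tau})
=(\theta_j+c\mu)\,\Phi(f).
$$

For the last assertion, note that $\Theta$ and $\Theta'$ act in the same way on
$\k[K]/(x_\tau)$. Let $P$ be the fiber product of $\k[K]_\Theta$ and
$\k[K]_{\Theta'}$ over this module. The map $\Phi$ splits one projection of $P$, and
the analogous map in the opposite direction splits the other. Hence
$\k[K]_\Theta\oplus(x_\tau)_{\Theta'}\cong P\cong\k[K]_{\Theta'}\oplus(x_\tau)_\Theta$,
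which is \eqref{schanuel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigidity}]
We prove the following assertion by descending induction on $m$.
\begin{quote}
If $K=\sigma*L$, where $\sigma$ is a simplex with $m\geq0$ vertices, then all adapted
systems on $K$ give isomorphic modules, and $z_j$ is free on them for all
$j\leq r_K(\sigma)$.
\end{quote}
The case $m=0$ gives (a), and applying the assertion to stars gives (b). It is
vacuous for $m>d$. For a face $\tau\not\subseteq\sigma$ of $K$ we have
$\st\tau=\st(\sigma\cup\tau)$, so the inductive hypothesis applies to this star.
Thus its module does not depend on the adapted system, and $z_j$ is free on it for
$j\leq r(\sigma\cup\tau)$. This range includes all $j\leq r(\tau)$ and all
$j\leq r(\sigma)$.

\smallskip\noindent
{\sf Step 1.} \emph{Adapted systems with the same restriction to $\sigma$ give
isomorphic modules.}

By Lemma~\ref{paths} we may assume that they differ by a move in $\theta_j$, at a
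monomial with support $\tau\not\subseteq\sigma$. Adaptedness gives $j\leq r(\tau)$.
So \eqref{schanuel} holds, and its right side is zero by induction.

\smallskip\noindent
{\sf Step 2.} \emph{For every adapted $\Theta$, the variables $z_1,\ldots,z_r$ are
free on $\k[K]_\Theta$, where $r=r_K(\sigma)$.}

Choose a PL homeomorphism $L\cong B*L_1$, with $B$ Cohen-Macaulay of dimension
$r-m-1$ and $L_1$ a barycentric subdivision. Put $K_1:=\sigma*B*L_1$. We first
construct an adapted system $\Theta_1=(\vartheta_1,\ldots,\vartheta_d)$ on $K_1$ of a
special form. For $j\leq r$, let
$$\vartheta_j:=\theta_j|_\sigma+\sum_{v\in B}c_{jv}x_v^{a_j}\ \in\ \k[\sigma*B],$$
with general coefficients $c_{jv}$. Since $\theta_j|_\sigma=0$ for $j>r$, these $r$
forms have no common zero on $\Proj\k[\sigma]$. Vanishing at any other point of
$\Proj\k[\sigma*B]$ imposes $r$ independent affine conditions on the $c_{jv}$, and
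this variety has dimension $r-1$. So the forms are a system of parameters for the
Cohen-Macaulay ring $\k[\sigma*B]$. For $i\geq1$, let $\vartheta_{r+i}$ be the sum of
the $a_{r+i}$-th powers of the variables of color $i$ in $L_1$.

Every face of $K_1$ has level at least $r$. The link of a vertex of $L_1$ of color
$i$ has the join factor $\sigma*B*S^{i-2}$, so that vertex has level at least $r+i$.
Hence $\Theta_1$ is adapted. It agrees with $\Theta$ on $\sigma$. The variables
$z_1,\ldots,z_r$ act only on the first factor of
$\k[K_1]=\k[\sigma*B]\otimes\k[L_1]$, and the others act only on the second.
So $z_1,\ldots,z_r$ are free on $\k[K_1]_{\Theta_1}$.

Let $L'$ be a common subdivision of $L$ and $B*L_1$, and put $K':=\sigma*L'$.
The images of $\Theta$ and $\Theta_1$ in $\k[K']$ are adapted and agree on $\sigma$.
By Step~1 they define isomorphic modules, say $M$. Apply
Proposition~\ref{decomposition} to $K_1$. Since $\sigma$ is not subdivided,
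$\ell_\tau=0$ for $\varnothing\neq\tau\subseteq\sigma$. So $M$ is the direct sum of
$\k[K_1]_{\Theta_1}$ and shifted face rings of stars of faces
$\tau\not\subseteq\sigma$ of $K_1$. By induction, $z_1,\ldots,z_r$ are free on the
latter summands too, and hence on $M$. Finally, $\k[K]_\Theta$ is a direct summand
of $M$, by Proposition~\ref{decomposition} applied to $K$.

\smallskip\noindent
{\sf Step 3.} \emph{Any two adapted systems give isomorphic modules.}

It remains to treat a move in $\theta_j$ at a monomial with support
$\tau\subseteq\sigma$. Then $\st\tau=K$ and $j\leq r(\tau)\leq r(\sigma)$.
By Step~2 we may use \eqref{schanuel}, which reads
$(1-t^{|\tau|})([\k[K]_\Theta]-[\k[K]_{\Theta'}])=0$.
Since $\cG$ is free over $\Z[t^{\pm1}]$, the two classes are equal.
\end{proof}

\section{A Hochster formula for modules}\label{hochster}

By Theorem~\ref{rigidity}, each admissible complex $K$ has a well-defined class
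$\la K\ra:=[\k[K]_\Theta]$ in $\cG$. Stars and subdivisions of admissible complexes
are admissible. Write $\sigma_m$ for a simplex with $m$ vertices.

\begin{defn}
If $\sigma_m*L$ is admissible, put
$$\I_m(L):=\sum_{\tau\in L}(-1)^{|\tau|}\,\la\sigma_m*\st_L\tau\ra\ \in\ \cG.$$
\end{defn}

\begin{thm}\label{module-hochster}
{\bf (Hochster formula for modules)}
The class $\I_m(L)$ depends only on $m$ and the PL homeomorphism type of $L$.
For every complex $\Delta$ and every adapted system $\Theta$ on it,
$$[\k[\Delta]_\Theta]=\sum_{\sigma\in\Delta}\I_{|\sigma|}(\lk\sigma).$$
Moreover, for each nonempty face $\sigma$,
\begin{equation}\label{point-link}
(t-1)^{|\sigma|-1}\,\I_{|\sigma|}(\lk\sigma)=\I_1(\partial\sigma*\lk\sigma).
\end{equation}
\end{thm}

\begin{remark}
The Hilbert series of $\I_m(L)$ is $-\tilde\chi(L)/(1-t)^m$, where $\tilde\chi$ is the
reduced Euler characteristic. So the theorem lifts the identity
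$\Hilb(\k[\Delta],t)=-\sum_\sigma\tilde\chi(\lk\sigma)/(1-t)^{|\sigma|}$, the
numerical form of Hochster's formula for local cohomology, to an identity of modules.
By invariance, the Betti numbers of $\I_m(L)$ can be computed on any one barycentric
subdivision, using \eqref{colorful} and \eqref{powers}. In the Buchsbaum case, the
closest earlier statement is Goto's structure theorem for maximal Buchsbaum
modules \cite{Goto}.
\end{remark}

Call a point of $X$ \emph{singular} if its link is not Cohen-Macaulay of
dimension $d-2$.

\begin{cor}\label{face-counts}
Let $\Delta_1,\Delta_2$ be PL homeomorphic complexes with adapted systems.
Suppose that, for each $i$ and each PL type of link of a singular point, they have the
same number of $i$-dimensional faces whose interior points have that link.
Then $\k[\Delta_1]$ and $\k[\Delta_2]$ become isomorphic after adding graded free
$A$-modules. If also $\Delta_1$ and $\Delta_2$ have the same $f$-vector, then
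$\k[\Delta_1]\cong\k[\Delta_2]$ as graded $A$-modules.
\end{cor}
\begin{proof}
An interior point of $\sigma$ has link $\partial\sigma*\lk\sigma$. By
\eqref{point-link}, this link and $|\sigma|$ determine $\I_{|\sigma|}(\lk\sigma)$.
If the point is not singular, then every star in the definition of this class is
Cohen-Macaulay of dimension $d-1$, so the class is a multiple of $[A]$.
Hence $\la\Delta_1\ra-\la\Delta_2\ra$ is a multiple of $[A]$. The multiple is zero if
the Hilbert series agree.
\end{proof}

The theorem also governs the Poincar\'e duality quotient used in
\cite{NS-gorenstein,APP}. Let $\Delta$ be a connected normal pseudomanifold without
boundary, orientable over $\k$. By Gr\"abe \cite{Grabe}, $\k[\Delta]$ is its own graded
canonical module. So $\Hom_A(\k[\Delta],A)$ is a free $\k[\Delta]$-module on one
generator $T$. Reducing $T$ modulo $(z_1,\ldots,z_d)$ gives a functional $\bar T$ on
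$\k[\Delta]/\Theta$. Let $\cB$ be the quotient of this ring by the radical of the form
$(f,g)\mapsto\bar T(fg)$.

\begin{cor}
For adapted $\Theta$, the Hilbert series of $\cB$ is the coefficient of $[A]$ in
$\sum_\sigma\I_{|\sigma|}(\lk\sigma)$. In particular, it too is determined by the data
in Corollary~\ref{face-counts}.
\end{cor}
\begin{proof}
The multiplicity of $A(-q)$ as a summand of a module $M$ is the rank of the evaluation
pairing $M_q\times\Hom_A(M,A)_{-q}\to\k$. For $M=\k[\Delta]$ this pairing is
$(f,gT)\mapsto\bar T(fg)$, whose rank is $\dim\cB_q$.
\end{proof}

\begin{example}\label{isolated}
Let $\Delta$ be pure with $d\geq2$, and suppose that only vertices are singular.
Let $X^\circ$ be the complement of the singular vertices. Put $X(S):=X$ if $1\in S$,
and $X(S):=X^\circ$ otherwise. If $\Theta$ is adapted and $a_1=1$, as for the
universal parameters, then
\begin{equation}\label{isolated-tor}
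\Hilb\big(\Tor_i^A(\k[\Delta],\k),t\big)
=\sum_{S\subseteq[d]}\tilde\beta_{|S|-i-1}(X(S))\,t^{a_S}
\qquad\text{for all }i\geq1.
\end{equation}
Indeed, Proposition~\ref{decomposition}, Theorem~\ref{rigidity} and \eqref{powers}
show that $\k[\Delta]$ and $C(\Sd\Delta)$ differ by free summands, so
\eqref{colorful} applies. Adding the missing colors $j\geq2$ to $(\Sd\Delta)_S$
attaches cones over Cohen-Macaulay complexes of dimension at least $|S|-1$.
This does not change the homology below degree $|S|-1$. The result is either $X$, or
a deformation retract of the complement of all vertices of $\Delta$. In the second
case $|S|<d$, and restoring the nonsingular vertices does not change the homology
below degree $d-2$. This proves \eqref{isolated-tor}. For linear $\Theta$ it yields
$$
\dim_\k(\k[\Delta]/\Theta)_q=h_q+\sum_{i=1}^{q-1}(-1)^{q-i-1}
\left(\binom{d-1}{q-1}\tilde\beta_{i-1}(X)
+\binom{d-1}{q}\tilde\beta_{i-1}(X^\circ)\right),
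$$
which is Schenzel's formula \eqref{schenzel} when $X^\circ=X$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{module-hochster}]
For $\eta\in L$, the definition gives
$\I_{m+|\eta|}(\lk\eta)=\sum_{\tau\supseteq\eta}(-1)^{|\tau|-|\eta|}
\la\sigma_m*\st\tau\ra$. By M\"obius inversion,
\begin{equation}\label{mobius}
\la\sigma_m*\st_L\eta\ra=\sum_{\tau\supseteq\eta}\I_{m+|\tau|}(\lk_L\tau).
\end{equation}
The case $m=0$, $\eta=\varnothing$ is the asserted formula. The substance of the
theorem is the invariance.

We first compute the effect of a suspension. Let $m\geq1$, and let $\sigma_{m+1}*L$ be
admissible. Subdividing an edge of $\sigma_{m+1}$ turns $\sigma_{m+1}*H$ into
$\sigma_m*S^0*H$, for any subcomplex $H$ of $L$. So $\sigma_m*S^0*L$ is admissible,
and Proposition~\ref{decomposition} gives
$\la\sigma_m*S^0*H\ra=(1+t)\la\sigma_{m+1}*H\ra$. Each face $\tau$ of $L$ gives three
faces of $S^0*L$, namely $\tau$ and two cones over it. Hence
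$$
\I_m(S^0*L)=\sum_{\tau\in L}(-1)^{|\tau|}\big((1+t)-2\big)\la\sigma_{m+1}*\st\tau\ra
=(t-1)\,\I_{m+1}(L).
$$
By iteration, if $m\geq1$ and $\sigma_{m+c}*L$ is admissible, then so is
$\sigma_m*(S^0)^{*c}*L$, and
\begin{equation}\label{suspension}
\I_m\big((S^0)^{*c}*L\big)=(t-1)^c\,\I_{m+c}(L).
\end{equation}

We now prove invariance by descending induction on $m$, the case $m>d$ being vacuous.
PL homeomorphic complexes have isomorphic subdivisions. So it suffices to show that
$\I_m(L')=\I_m(L)$ when $L'$ subdivides $L$ and $\sigma_m*L$ is admissible.
We compute $\la\sigma_m*L'\ra$ in two ways.

Coning does not change $h$-polynomials, so $\ell_\eta=0$ for every face $\eta$ of
$\sigma_m*L$ that meets $\sigma_m$. Proposition~\ref{decomposition} and \eqref{mobius}
therefore give
\begin{equation}\label{first-way}
\la\sigma_m*L'\ra=\sum_{\eta\in L}\ell_\eta(t)\,\la\sigma_m*\st\eta\ra
=\I_m(L)+\sum_{\varnothing\neq\tau\in L}h(\tau',t)\,\I_{m+|\tau|}(\lk_L\tau).
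\end{equation}
On the other hand, let $\eta$ be a nonempty face of $L'$ with carrier $\tau$.
By \eqref{links}, the inductive hypothesis and \eqref{suspension},
$$\I_{m+|\eta|}(\lk_{L'}\eta)=(t-1)^{|\tau|-|\eta|}\,\I_{m+|\tau|}(\lk_L\tau).$$
The Dehn-Sommerville relations for the ball $\tau'$ state that
$\sum_\eta(t-1)^{|\tau|-|\eta|}=h(\tau',t)$, where $\eta$ runs over the interior faces;
see \cite[\S2]{Stanley-local}. So \eqref{mobius}, applied to the empty face of $L'$,
gives
\begin{equation}\label{second-way}
\la\sigma_m*L'\ra
=\I_m(L')+\sum_{\varnothing\neq\tau\in L}h(\tau',t)\,\I_{m+|\tau|}(\lk_L\tau).
\end{equation}
Comparing \eqref{first-way} with \eqref{second-way} proves the invariance.
Finally, \eqref{point-link} follows from \eqref{suspension} and invariance, since
$\partial\sigma$ is PL homeomorphic to $(S^0)^{*(|\sigma|-1)}$.
\end{proof}

\section{Intersection homology}\label{IH}

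Choose an order-preserving integer function $\rho$ on the nonempty faces of $\Delta$
with $|\sigma|\leq\rho(\sigma)\leq r(\sigma)$. For example, $\rho$ may be the level, or
the cardinality. Let $X_i\subseteq X$ be the union of the faces with $\rho\leq i$, so
that $\dim X_i\leq i-1$. Chains are PL chains on $X$ with coefficients in $\k$. Cycles
are reduced, and $\dim\varnothing=-1$.

\begin{defn}
For $S\subseteq[d]$, a chain $\zeta$ is \emph{$S$-allowable} if
$$\dim(|\zeta|\cap X_i)<|S\cap[i]|\qquad\text{for }i=1,\ldots,d,$$
and \emph{weakly $S$-allowable} if these inequalities hold with $\leq$ in place
of $<$. Let $IH_S(X)$ be the space of $S$-allowable $(|S|-1)$-cycles, modulo those
that bound weakly $S$-allowable chains.
\end{defn}

With $c=d-i$, the inequality reads $\dim(|\zeta|\cap X_i)\leq(|S|-1)-c+\bar p_S(c)$.
So $IH_S(X)$ is the group $I^{\bar p_S}\tilde H_{|S|-1}(X)$ in \eqref{intro-IH}.

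\begin{thm}\label{IH-theorem}
{\bf (Intersection homology from the face ring)}
For every complex $\Delta$, every adapted system $\Theta$ on it, and every choice of
$\rho$, there is an isomorphism of graded vector spaces
$$\cN(\Delta,\Theta)^*\ \cong\ \bigoplus_{S\subseteq[d]}IH_S(X),$$
where $IH_S(X)$ is placed in degree $a_S$.
\end{thm}

\begin{remark}
The proof shows that $IH_S(X)$ does not depend on $\rho$. If $\Delta$ is Buchsbaum, we
may take $\rho=d$, and then $IH_S(X)=\tilde H_{|S|-1}(X)$. For linear $\Theta$ we
recover the socle classes of \cite{NS-socles}; see \cite{AY} for their description by
restriction to stars.
\end{remark}

\begin{remark}
Let $X$ be a pseudomanifold without boundary, of dimension $n=d-1\geq2$. Take
$\rho(\sigma)=|\sigma|$ if $|\sigma|\leq d-2$, and $\rho(\sigma)=d$ otherwise.
This is a stratification as in \cite{GM}. Let $\bar p$ be a perversity in the sense of
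\cite{GM}, with $\bar p(0)=\bar p(1)=0$, and let $n-1-\bar p(n)\leq l\leq n$. The
function $i\mapsto\min\{i,\ l+1-(d-i)+\bar p(d-i)\}$ on $[d]$ starts at $0$ or $1$,
increases by steps of $0$ or $1$, and ends at $l+1$. It therefore equals $|S\cap[i]|$
for a unique $S$, and $I^{\bar p}H_l(X)=IH_S(X)$. If $X$ is oriented, every remaining
group $I^{\bar p}H_l(X)$ is dual to one of these, by the duality theorem of \cite{GM}.

In Example~\ref{examples}(a) with $b_j=2^j$, the sums $a_S$ are all distinct.
So, for any triangulation of $X$, each of these groups is dual to a single graded
component of $\cN(\Delta,\Theta)$.
\end{remark}

We begin by showing that $\cN$ survives moves and stellar subdivisions.

\begin{lem}\label{N-invariance}
Let $\Theta$ be an adapted system on $K$.
\begin{enumerate}
\item[(a)] If an adapted system $\Theta'$ differs from $\Theta$ by a move, then the map
$\Phi$ of Lemma~\ref{taylor} induces an isomorphism $\cN(K,\Theta)\to\cN(K,\Theta')$.
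\item[(b)] If $K'$ is a stellar subdivision of $K$, then $\pi$ induces an isomorphism
$\cN(K,\Theta)\to\cN(K',\pi\Theta)$.
\end{enumerate}
\end{lem}
\begin{proof}
If a class in $\k[K]/\Theta$ vanishes in $\k[H]/\Theta$ for a subcomplex $H$, then it
has a representative $f$ with $f|_H=0$. For a class in $\cN$, this applies to the star
of any nonempty face.

(a) Let the move be at a monomial with support $\tau$. By Theorem~\ref{rigidity}(b),
Lemma~\ref{taylor} applies in both directions, on $K$ and on every vertex star
containing $\tau$. Represent a class in $\cN(K,\Theta)$ by $f$ with
$f|_{\st\tau}=0$, so that $\Phi(f)=f$. For each vertex $v$ we have
$f|_{\st v}\in(\Theta)$. If $\tau\notin\st v$, then the two systems agree on $\st v$.
Otherwise the map of Lemma~\ref{taylor} for the complex $\st v$ fixes $f|_{\st v}$, and
carries $(\Theta)$ into $(\Theta')$. In both cases $f|_{\st v}\in(\Theta')$, so $f$
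represents a class in $\cN(K,\Theta')$. The map in the opposite direction also fixes
$f$. By symmetry, the two induced maps are mutually inverse.

(b) Let the subdivision be at $\sigma$, with $|\sigma|\geq2$ and new vertex $u$.
Each vertex star of $K'$ lies in a subdivided vertex star of $K$, so $\pi$ maps $\cN$
into $\cN$. The induced map is injective because $\pi$ is split.

Represent a class in $\cN(K',\pi\Theta)$ by $f'$ vanishing on
$\st_{K'}u=(\st_K\sigma)'$. The same polynomial defines an element $f$ of $\k[K]$ with
$\pi(f)=f'$. It remains to show that $f|_{\st v}\in(\Theta)$ for each vertex $v$ of
$K$. This follows if the map $\k[\st_Kv]\to\k[\st_{K'}v]$, given by $\pi$ and
restriction, is split injective as a map of $\k[\st_Kv]$-modules. If $v\notin\sigma$,
this map is itself a subdivision map, and Proposition~\ref{decomposition} applies.
If $v\in\sigma$, then $\st_{K'}v$ is isomorphic to the stellar subdivision of
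$\st_Kv$ at $\sigma\setminus v$. Our map is then that subdivision map, followed by the
automorphism $x_v\mapsto x_v+x_u$ of $\k[\st_{K'}v]=\k[\lk_{K'}v][x_v]$. So it is split
injective as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{IH-theorem}]
\ \\
{\sf Step 1.} \emph{Reduction to colorful parameters.}

The barycentric subdivision is an iterated stellar subdivision. So
Lemmas~\ref{paths} and~\ref{N-invariance} give a graded $A$-linear map
\begin{equation}\label{comparison}
\k[\Delta]_\Theta\longrightarrow\k[\Sd\Delta]_\Gamma
\end{equation}
that induces an isomorphism on $\cN$. In \eqref{powers}, a summand with $\mu\neq1$
survives intact in the star of any vertex of $\supp\mu$, so it contributes nothing to
$\cN$. Applying \eqref{colorful} to the summand with $\mu=1$ gives
$$\cN(\Delta,\Theta)^*\cong\bigoplus_{S\subseteq[d]}Z_S/B_S,$$
with $Z_S/B_S$ in degree $a_S$. Here $Z_S$ is the space of $(|S|-1)$-cycles of
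$(\Sd\Delta)_S$, and $B_S$ is spanned by those cycles that lie in a vertex star of
$\Sd\Delta$.

We must show that $Z_S/B_S\cong IH_S(X)$. For their perversities on a
pseudomanifold, this is close to Goresky and MacPherson's description of intersection
homology by basic sets \cite{GM}; the argument below needs neither restriction.
The assertion does not involve the degrees, so from now on we take $a_j=1$ for all $j$.
Both sides vanish for $S=\varnothing$. Fix $q\geq1$, and consider the sets with $|S|=q$.

\smallskip\noindent
{\sf Step 2.} \emph{Stresses.}

Let $e_1,\ldots,e_d$ be the standard basis of $\k^d$. For $S\subseteq[d]$, let $E_S$ be
the span of the $e_j$ with $j\in S$, and let $e_S$ be their wedge product. Extend
$\rho$ to faces of subdivisions by evaluating it on carriers. A \emph{configuration}
$(K,p)$ is an iterated stellar subdivision $K$ of $\Sd\Delta$, together with vectors
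$p_v\in E_{[\rho(v)]}$ that are independent on each face. It defines an adapted linear
system $\Theta$, by Lemma~\ref{levels}(iii). The system $\Gamma$ is the configuration
$p_{\hat\sigma}=e_{|\sigma|}$. Stellar subdivisions, and the moves in
Lemma~\ref{paths} between two configurations, stay within this class.

For an oriented face $\sigma$, put $p_\sigma:=\bigwedge_{v\in\sigma}p_v$.
A \emph{stress} is a cycle of the form
$$\xi=\sum_{|\sigma|=q}\omega_\sigma\,[\sigma]\otimes p_\sigma
\ \in\ \tilde C_{q-1}(K)\otimes\textstyle\bigwedge^q\k^d,\qquad\omega_\sigma\in\k.$$
Stresses correspond to the functionals $\omega$ on $(\k[K]/\Theta)_q$, via
$\omega_\sigma=\omega(x_\sigma)$. This is the description of Lee \cite{Lee} and Tay,
White and Whiteley \cite{TWW}, and we recall why it holds. Filter $\k[K]$ by the size of
the supports of monomials. The quotients are sums of modules $x_\tau\k[\tau]$, each with
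a linear resolution over $A$ starting in degree $|\tau|$. So in degree $q$ the spectral
sequence for $\Tor^A(\k[K],\k)$ is a single complex. Its end presents
$(\k[K]/\Theta)_q$ by the generators $x_\sigma$ with $|\sigma|=q$ and the relations
$x_\tau\theta=0$, where $|\tau|=q-1$ and $\theta$ is a linear combination of $\Theta$
vanishing on $\tau$. These relations are the cycle conditions.

It follows that $\cN(K,\Theta)_q^*$ is the space of stresses modulo the span of the
\emph{local} stresses, those supported in a vertex star.

\smallskip\noindent
{\sf Step 3.} \emph{The map to intersection homology.}

Write a stress as $\xi=\sum_{|S|=q}\xi_S\otimes e_S$. Each $\xi_S$ is a cycle.
If $e_S$ occurs in $p_\sigma$, then at most $|S\cap[i]|$ of the vectors $p_v$ with
$v\in\sigma$ lie in $E_{[i]}$. So at most $|S\cap[i]|$ vertices of $\sigma$ lie in
$X_i$, and $\xi_S$ is $S$-allowable.

An $S$-allowable $(q-1)$-cycle $\zeta$ supported in the star of a vertex $v$ is zero in
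$IH_S(X)$. Indeed, it bounds its cone from $v$. Since $X_i$ is a subcomplex, this cone
meets $X_i$ within the cone over $|\zeta|\cap X_i$, so it is weakly $S$-allowable.
Therefore $\xi\mapsto([\xi_S])_S$ defines a map
$$\Psi:\cN(K,\Theta)_q^*\longrightarrow\bigoplus_{|S|=q}IH_S(X).$$
The map $\Psi$ commutes with the duals of the isomorphisms in
Lemma~\ref{N-invariance}. To see this, note that a move at $x_v$, or a stellar
subdivision at a face containing $v$, fixes $x_\sigma$ and $p_\sigma$ for all
$\sigma\notin\st v$. So the corresponding cycles differ by allowable cycles supported
in $\st v$.

For $(\Sd\Delta,\Gamma)$, the stresses are the sums of the $\zeta\otimes e_S$ with
$\zeta\in Z_S$. Thus $\Psi$ is the direct sum of the natural maps
$Z_S/B_S\to IH_S(X)$, and it remains to show that these are bijective. We will use the
fact that any subpolyhedron of $X$ is a subcomplex of some iterated stellar subdivision
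of $\Sd\Delta$ \cite[Ch.~1, Lemma~4]{Zeeman}.

\smallskip\noindent
{\sf Step 4.} \emph{Surjectivity.}

Let $S=\{s_1<\cdots<s_q\}$, and let $\zeta$ be an $S$-allowable $(q-1)$-cycle.
Choose an iterated stellar subdivision $K_0$ in which $|\zeta|$ is a subcomplex $Z_0$,
and let $K:=\Sd K_0$. For $\tau\in Z_0$, put $p_{\hat\tau}:=e_{s_{|\tau|}}$.
Allowability gives $|\tau|\leq|S\cap[\rho(\tau)]|$, that is,
$s_{|\tau|}\leq\rho(\tau)$. For the other faces $\tau$, in order of increasing size,
choose $p_{\hat\tau}$ general in $E_{[\rho(\tau)]}$. This space has dimension at least
$|\tau|$, so the vectors along every chain of faces are independent. In this
configuration $\zeta\otimes e_S$ is a stress, and $\Psi$ sends it to $[\zeta]$.
By Step~3, $[\zeta]$ also lies in the image of $\Psi$ for $(\Sd\Delta,\Gamma)$.

\smallskip\noindent
{\sf Step 5.} \emph{Injectivity.}

Suppose that $\zeta\in Z_S$ is the boundary of a weakly $S$-allowable $q$-chain $c$.
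We show that $\zeta\otimes e_S$ is zero in $\cN(\Sd\Delta,\Gamma)_q^*$.
If $q=d$, then $c=0$ and $\zeta=0$. Otherwise let $j$ be the smallest element of
$[d]\setminus S$, and put $S^+:=S\cup\{j\}$. Then
$|S^+\cap[i]|=\min\{i,\ |S\cap[i]|+1\}$ for all $i$.

Choose an iterated stellar subdivision $K_0$ in which $|c|$ is a subcomplex $C_0$, and
let $K:=\Sd K_0$, with the configuration induced from $\Gamma$ by the maps $\pi$.
At each stage, let $Z$ denote the subcomplex with support $|\zeta|$. Its vectors
always lie in $E_S$, so $\zeta\otimes e_S$ is always a stress. These stresses
correspond to each other under the duals of the maps $\pi$. Indeed, $\pi$ commutes with
restriction to $Z$, so the image is again supported on $Z$. It is unchanged if the
subdivided face $\sigma$ is not in $Z$. Otherwise it agrees with $\zeta\otimes e_S$
outside $\st_Z\sigma$, and this cone of dimension at most $q-1$ carries no nonzero
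$(q-1)$-cycle.

Now change the vectors $p_{\hat\tau}$ outside $Z$, in order of increasing $|\tau|$.
Take $p_{\hat\tau}$ general in $E_{S^+}\cap E_{[\rho(\tau)]}$ if $\tau\in C_0$, and
general in $E_{[\rho(\tau)]}$ otherwise. By weak allowability, each of these spaces has
dimension at least $|\tau|$, so we obtain a configuration. By Lemma~\ref{paths}, it is
reached by moves at vertices $v\notin Z$. For such a move $\Phi(f)-f\in(x_v)$ vanishes
on $Z$, so the dual of $\Phi$ fixes $\zeta\otimes e_S$. It therefore suffices to write
$\zeta\otimes e_S$ as a linear combination of local stresses in the new configuration.

Write $c=\sum_\gamma c_\gamma[\gamma]$ in $K$. The vectors of each simplex $\gamma$ of
$c$ form a basis of $E_{S^+}$. Let $(\phi_{v,\gamma})_{v\in\gamma}$ be the dual basis,
and let $\iota$ denote contraction. For each vertex $v\notin Z$, put
$$\xi^v:=\sum_{\gamma\ni v}c_\gamma\,\partial[\gamma]\otimes
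\iota(\phi_{v,\gamma})\,e_{S^+}.$$
This is a cycle supported in $\st v$. Its coefficient at a face $\sigma$ is
$\iota(\phi)e_{S^+}$, where
$\phi=\sum_\gamma c_\gamma[\gamma:\sigma]\phi_{v,\gamma}$ and $[\gamma:\sigma]$ is the
incidence number. The form $\phi$ vanishes on $p_w$ for every $w\in\sigma$ other than
$v$. If $v\in\sigma$, then $\phi(p_v)$ is the coefficient of $\sigma$ in
$\partial c=\zeta$, which is zero because $v\notin Z$. So $\phi$ vanishes on all the
vectors of $\sigma$, and $\iota(\phi)e_{S^+}$ is a multiple of $p_\sigma$.
Hence $\xi^v$ is a local stress.

Finally, let $e_j^*$ be the $j$-th coordinate function. It vanishes on the vectors of
$Z$, and on $E_{S^+}$ it equals $\sum_{v\in\gamma}e_j^*(p_v)\phi_{v,\gamma}$ for each
$\gamma$. Therefore
$$
\sum_{v\notin Z}e_j^*(p_v)\,\xi^v
=\partial c\otimes\iota(e_j^*)\,e_{S^+}=\pm\,\zeta\otimes e_S.\qedhere
$$
\end{proof}

\section{Face numbers}\label{faces}

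The following bounds were proved for Buchsbaum complexes in \cite{NS-socles}, with
ordinary Betti numbers in place of intersection Betti numbers.
We write $b^{\la q\ra}$ for Macaulay's pseudopower.

\begin{cor}
Let $\Delta$ have $n$ vertices, and suppose that each face has at most $i$ vertices of
level at most $i$, for all $i$. Let $\Theta$ be an adapted linear system, and put
$$h_q':=\dim_\k(\k[\Delta]/\Theta)_q,\qquad I_q:=\sum_{|S|=q}\dim_\k IH_S(X).$$
\begin{enumerate}
\item[(a)] For $q\geq1$ one has $I_q\leq h'_q\leq\binom{n-d+q-1}{q}$ and
$h'_{q+1}\leq(h'_q-I_q)^{\la q\ra}$.
\item[(b)] The number of $(d-1)$-dimensional faces satisfies
$$f_{d-1}(\Delta)\ \geq\ 1+\sum_{S\subseteq[d]:\ d\in S}\dim_\k IH_S(X).$$
\end{enumerate}
\end{cor}
\begin{proof}
(a) Multiplication by $x_v$ factors through restriction to $\st v$. So
$\cN(\Delta,\Theta)_q$ lies in the socle, and it has dimension $I_q$ by
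Theorem~\ref{IH-theorem}. Apply Macaulay's theorem to $\k[\Delta]/\Theta$, which is
generated by $n-d$ linear forms, and to its quotient by $\cN(\Delta,\Theta)_q$.

(b) Let $d\in S$ and $\zeta=\sum_\sigma\zeta_\sigma[\sigma]\in Z_S$, with simplices
oriented by color. Define $T_\zeta:\k[\Sd\Delta]\to\k[z_j:j\in S]$ on monomials as
follows. If the support $\sigma$ has color set $S$ and the variable of color $j$ has
exponent $b_j$, the value is $\zeta_\sigma\prod_{j\in S}z_j^{b_j-1}$. All other
monomials go to zero. Let the $z_j$ with $j\notin S$ act as zero on the target.
Then $T_\zeta$ is $A$-linear for $\Gamma$, because $\partial\zeta=0$.

Compose $T_\zeta$ with \eqref{comparison} and with the quotient map to
$\k[z_d]=A/(z_1,\ldots,z_{d-1})$. Do this for cycles representing a basis of each
$Z_S/B_S$ with $d\in S$. Add one more map $\k[\Delta]\to\k[F]\cong A\to\k[z_d]$, where
$F$ is a face of dimension $d-1$. Together these give an $A$-linear map from
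$\k[\Delta]$ to a direct sum of $N$ shifted copies of $\k[z_d]$, where $N$ is the right
side of (b). Modulo $(z_1,\ldots,z_d)$, the components coming from cycles are
independent on $\cN(\Delta,\Theta)$, and the last component is the only one that is
nonzero in degree zero. By Nakayama's lemma, the map is onto. So the fiber of
$\k[\Delta]$ at the point $(0,\ldots,0,1)$ of $\Spec A$ has dimension at least $N$.

Since $\Theta$ is adapted, a point of $\Spec\k[\Delta]$ where $\theta_d\neq0$ is
supported on a face of level $d$. The local ring there is Cohen-Macaulay of dimension
$d$. Hence $\k[\Delta]$ is locally free over $A$ where $z_d\neq0$. Its rank is the
multiplicity $f_{d-1}(\Delta)$, which is therefore at least $N$.
\end{proof}

We end with two questions that these methods leave open.

\begin{question}
Does $\I_m(L)$ depend only on the homeomorphism type of $L$? For isolated
singularities and $a_1=1$, Example~\ref{isolated} shows that the higher Betti numbers
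of $\k[\Delta]$ are topological invariants.
\end{question}

\begin{question}
Let $X$ be an oriented normal Witt space, and let $\Theta$ be a general adapted linear
system. Does $\cB$ have the strong Lefschetz property? Together with
Theorems~\ref{module-hochster} and~\ref{IH-theorem}, this would give a version of the
$g$-theorem for such spaces with topological correction terms.
\end{question}

\end{document}
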